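\documentclass[10pt]{article}

\usepackage{indentfirst}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\one}{\mathbf{1}}

\title{Maximum Schatten norms of graphs without an even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schatten $p$-norm of a graph is the $\ell_p$-norm of its adjacency spectrum. Maximizing it over $n$-vertex $C_{2k}$-free graphs is the even cycle problem when $p=2$. When $p=\infty$, it is the subject of a conjecture of Nikiforov proved by Cioab\u{a}, Desai and Tait. We determine the unique extremal graph for every $k\ge2$, every $p>2k/(k-1)$ and all sufficiently large $n$. More precisely, if $1+\beta_k$ is the upper Tur\'an exponent of $C_{2k}$, then the graph of maximum spectral radius stays extremal for all $p>2/(1-\beta_k)$, and this threshold cannot be lowered. For $k\ge3$, we also determine the $C_{2k}$-free graph of maximum spread.
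\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices, with adjacency matrix $A(G)$ and eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_n(G)$. Its \emph{$p$-energy} (for $p>0$) and its \emph{Schatten $p$-norm} (for $p\ge1$) are
\[
 E_p(G)=\sum_{i=1}^n|\lambda_i(G)|^p,\qquad \|G\|_p=E_p(G)^{1/p}.
\]
We put $\|G\|_\infty=\lambda_1(G)$. The \emph{spread} of $G$ is $\spr(G)=\lambda_1(G)-\lambda_n(G)$. As usual, $K_t$, $I_t$ and $C_t$ are the complete graph, the edgeless graph and the cycle of order $t$, the symbol $\vee$ stands for the join, and $\ex(n,F)$ is the largest number of edges in an $F$-free graph of order $n$.

Nikiforov~\cite[Section~1.4]{NikNorms} proposed the general problem of maximizing Schatten norms over graphs with a given property. For the property of being $C_{2k}$-free, the values $p=2$ and $p=\infty$ give two well-known problems. Since $E_2(G)=2e(G)$, the case $p=2$ asks for $\ex(n,C_{2k})$. Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$, and this order is attained for $k=2,3,5$ (see~\cite{Benson,ERS}). Define
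\[
 \beta_k:=\limsup_{n\to\infty}\frac{\log\ex(n,C_{2k})}{\log n}-1,
 \qquad
 p_k:=\frac{2}{1-\beta_k}.
\]
It is well known that $\beta_k>0$. Hence $2<p_k\le 2k/(k-1)$, and $p_2=4$, $p_3=3$, $p_5=5/2$.

For $p=\infty$ the extremal graph has only linearly many edges. The case $k=2$ was solved by Nikiforov~\cite{NikC4} for odd $n$ and by Zhai and Wang~\cite{ZW} for even $n$. For $k\ge3$ and large $n$, Nikiforov~\cite{NikConj} conjectured that the answer is $K_{k-1}\vee(K_2\cup I_{n-k-1})$. Zhai and Lin~\cite{ZL} confirmed this for $k=3$, and Cioab\u{a}, Desai and Tait~\cite{CDT} for every $k$. Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ} later showed that, for large $k$, an order $n$ linear in $k$ suffices.

For even integers $p$, the $p$-energy counts closed walks, so the problem is related to counting subgraphs. Short even cycles in $C_{2k}$-free graphs were counted asymptotically by Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV} and by Liu and Wu~\cite{LW}, and exactly by Han and Chen~\cite{HC}. Degree power sums were studied by Nikiforov~\cite{NikDeg}, and their phase transition by F\"uredi and K\"undgen~\cite{FK} and by Gao, Liu, Ma and Pikhurko~\cite{GLMP}. For other finite $p$ there is no such counting formula, and $\|G\|_p$ is not governed by a single eigenvector. We know of no earlier solution for any such $p$.

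Put
\[
 a:=k-1,\qquad b:=n-a,\qquad \mu:=\sqrt{ab},\qquad
 S_j:=K_a\vee(jK_2\cup I_{b-2j})\quad(0\le j\le b/2),
\]
and let
\[
 H_{n,k}:=\begin{cases}S_{\lfloor b/2\rfloor},&k=2,\\ S_1,&k\ge3.\end{cases}
\]
Our main theorem solves the problem for all $p>p_k$, uniformly in $p$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $p_0>p_k$ be real. There is $n_0=n_0(k,p_0)$ such that, for all $n\ge n_0$ and all $p\in[p_0,\infty]$, every $n$-vertex $C_{2k}$-free graph $G$ satisfies
\[
 \|G\|_p\le\|H_{n,k}\|_p,
\]
with equality only if $G\cong H_{n,k}$. In particular, any $p_0>2k/(k-1)$ is allowed.
\end{theorem}

For $k\ge3$, the case $p=\infty$ is the theorem of~\cite{CDT}, which our proof does not use. For $k=2$, we do use the case $p=\infty$ from~\cite{NikC4,ZW}. Although $\beta_k$ is unknown for most $k$, the number $p_k$ is the true threshold for every $k$.

\begin{theorem}\label{thm:threshold}
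Let $k\ge2$ and $p>0$, and let $E_p(n,k)$ be the maximum of $E_p(G)$ over $n$-vertex $C_{2k}$-free graphs $G$. Then
\[
 \limsup_{n\to\infty}\frac{\log E_p(n,k)}{\log n}
 =\max\Bigl\{\frac p2,\ 1+\frac{\beta_kp}{2}\Bigr\}.
\]
If $p<p_k$, then $E_p(H_{n,k})<E_p(n,k)$ for infinitely many $n$.
\end{theorem}

The proof of Theorem~\ref{thm:main} also settles the problem for the spread. Here the extra edge of $H_{n,k}$ helps only for the hexagon.

\begin{theorem}\label{thm:spread}
For $k\ge3$ and sufficiently large $n$, the unique $n$-vertex $C_{2k}$-free graph of maximum spread is $K_2\vee(K_2\cup I_{n-4})$ if $k=3$, and $K_{k-1}\vee I_{n-k+1}$ if $k\ge4$.
\end{theorem}

Taking $p_0=4$ in Theorem~\ref{thm:main} gives the following consequence, in which the length of the walks may depend on $n$.

\begin{corollary}
Let $k\ge3$ and $n\ge n_0(k)$. For every $\ell\ge2$, the graph $H_{n,k}$ has more closed walks of length $2\ell$ than any other $n$-vertex $C_{2k}$-free graph.
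\end{corollary}

Section~\ref{sec:candidate} computes the spectra of the candidate graphs. In Section~\ref{sec:tools} we bound $p$-energies by degree power sums, prove Theorem~\ref{thm:threshold}, and find $a$ vertices with $n-o(n)$ common neighbors in every near-extremal graph. In Section~\ref{sec:exact} we show that each vertex outside this structure lowers both extreme eigenvalues in modulus, and that the other eigenvalues cannot make up the loss.

Implicit constants may depend on $k$ and $p_0$, and in Subsection~\ref{sub:moments} also on the fixed exponents $p$, $\alpha$ and $\gamma$. For a real matrix $M$, we write $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ for its singular values and $\|M\|_p$ for their $\ell_p$-norm. This is a norm for $p\ge1$, and it is nonincreasing in $p$. We use Cauchy interlacing and Weyl's inequalities in their standard forms~\cite{Bhatia}. We also use the simplest case of weak majorization: for nonnegative reals and $q\ge1$,
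\begin{equation}\label{eq:major}
 x\ge y,\quad x\le x',\quad x+y\le x'+y'
 \quad\Longrightarrow\quad x^q+y^q\le (x')^q+(y')^q .
\end{equation}

\section{The candidate graphs}\label{sec:candidate}

In this section $n$ is large. Write $x_j=\lambda_1(S_j)$ and $y_j=-\lambda_n(S_j)$. The graph $S_j$ is the edge-disjoint union of $K_{a,b}$ and a graph of bounded degree. Weyl's inequality therefore gives $x_j,y_j=\mu+O(1)$, uniformly in $j$.

\begin{proposition}\label{prop:candidate}
The graph $H_{n,k}$ is $C_{2k}$-free, and the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $p\in[2,\infty]$, the norm $\|S_j\|_p$ is strictly increasing in $j$.
\item We have $\spr(S_1)>\spr(S_0)$ if $k=3$, and $\spr(S_1)<\spr(S_0)$ if $k\ge4$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=2$, every cycle of $H_{n,k}$ is a triangle. For $k\ge3$, removing the vertices of $K_a$ from a cycle leaves at most $a$ paths in $K_2\cup I_{b-2}$. These have at most $a+1$ vertices in total, so the cycle has length at most $2k-1$.

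The partition of $S_j$ into the clique, the matched vertices and the remaining vertices is equitable. It shows that the characteristic polynomial of $S_j$ is
\[
 g_j(z)(z+1)^{a+j-1}(z-1)^{j-1}z^{b-2j-1},
 \qquad g_j(z):=(z-1)\bigl(z^2-(a-1)z-ab\bigr)-2aj .
\]
When $j=0$ or $2j=b$, the factor with a negative exponent cancels a factor of $g_j$. We have $g_j(-1)>0$, $g_j(0)\ge0\ge g_j(1)$ and $g_j(2)<0$. Thus the roots of $g_j$ are $-y_j<-1$, a number $\nu_j\in[0,1]$, and $x_j>2$. Consequently,
\begin{equation}\label{eq:energy}
 E_p(S_j)=x_j^p+y_j^p+\nu_j^p+a+2j-2 .
\end{equation}

Since $g_{j+1}=g_j-2a$, we have $x_{j+1}>x_j$ and $\nu_{j+1}<\nu_j$. Only the constant term of $g_j$ depends on $j$. Hence $x_j-y_j+\nu_j=a$, and $x_j^2+y_j^2+\nu_j^2$ does not depend on $j$. It follows that $x_j^2+y_j^2$ increases with $j$. For finite $p\ge2$, we apply \eqref{eq:major} to the squares with $q=p/2$ and see that $x_j^p+y_j^p$ is nondecreasing in $j$. The term $\nu_j^p+2j$ is strictly increasing. This proves (i).

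For (ii), note that $\spr(S_j)^2=2(x_j^2+y_j^2)-(a-\nu_j)^2$ and $\nu_0=1$. Therefore
\[
 \spr(S_1)^2-\spr(S_0)^2=(1-\nu_1)(3+3\nu_1-2a).
\]
As $g_1(1/2)>0$, we have $1/2<\nu_1<1$. The right side is thus positive for $a=2$ and negative for $a\ge3$.
\end{proof}

We also need to replace the clique by another graph. The next expansion follows the method of Li, Linz, Lu and Wang~\cite{LLLW}, which Wang, Liu and Wang~\cite{WLW} applied to the same joins with an independent set. For a graph $J$ on $a$ vertices, let $m_1$ and $m_2$ be the averages of $d_J(v)$ and $d_J(v)^2$, and put $\varphi(J):=4m_2-3m_1^2$.

\begin{lemma}\label{lem:expansion}
Let $k\ge3$, $j\in\{0,1\}$ and $G=J\vee(jK_2\cup I_{b-2j})$. Then
\[
 \lambda_1(G)=\mu+\frac{m_1}{2}+\frac{\varphi(J)}{8\mu}+O(\mu^{-2}),\qquad
 -\lambda_n(G)=\mu-\frac{m_1}{2}+\frac{\varphi(J)}{8\mu}+O(\mu^{-2}).
\]
If $J$ is not complete, then $\varphi(J)<\varphi(K_a)$.
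\end{lemma}

\begin{proof}
Let $\lambda$ be one of the two extreme eigenvalues, so that $|\lambda|=\mu+O(1)$. Let $u$ be the restriction of a corresponding eigenvector to $V(J)$. The eigenvector equals $\one^Tu/(\lambda-1)$ on the matched vertices and $\one^Tu/\lambda$ on the other vertices outside $J$. Hence $u\ne0$ and
\[
 \lambda\bigl(\lambda I-A(J)\bigr)u=\Bigl(b+\frac{2j}{\lambda-1}\Bigr)(\one^Tu)\one .
\]
The matrix $\lambda I-A(J)$ is invertible, so $\one^Tu\neq0$, and
\[
 \lambda^2=\Bigl(b+\frac{2j}{\lambda-1}\Bigr)\one^T\Bigl(I-\frac{A(J)}{\lambda}\Bigr)^{-1}\one
 =\mu^2\Bigl(1+\frac{m_1}{\lambda}+\frac{m_2}{\lambda^2}+O(\mu^{-3})\Bigr).
\]
Taking square roots gives
\[
 |\lambda|=\mu+\frac{m_1\mu}{2\lambda}+\frac{4m_2-m_1^2}{8\mu}+O(\mu^{-2}).
\]
In particular, $\mu/\lambda=\operatorname{sgn}(\lambda)-m_1/(2\mu)+O(\mu^{-2})$. Substituting this yields both formulas.

De Caen's inequality~\cite{deCaen} states that $\sum_vd_J(v)^2\le e(J)\bigl(2e(J)/(a-1)+a-2\bigr)$. With $m_1=t(a-1)$, it gives
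\[
 \varphi(J)\le(a-1)\bigl((3-a)t^2+2(a-2)t\bigr).
\]
The right side is strictly increasing for $t\in[0,1]$, and at $t=1$ it equals $(a-1)^2=\varphi(K_a)$.
\end{proof}

\section{Moment estimates and near-extremal structure}\label{sec:tools}

\subsection{Moment estimates}\label{sub:moments}

We start with the fourth moment. As in~\cite{GGMV,LW}, pairs of large and small codegree are treated separately. The bound on the former is a rooted version of a high-codegree estimate of Liu and Wu~\cite{LW}.

\begin{lemma}\label{lem:fourth}
Every $C_{2k}$-free graph $G$ satisfies $E_4(G)\le(8k+1)\sum_v d(v)^2$.
\end{lemma}

\begin{proof}
Let $f(u,v)=|N(u)\cap N(v)|$, so that $E_4(G)=\sum_{u,v}f(u,v)^2$. Fix $v$ and let $U=\{u\ne v:f(u,v)\ge4k\}$. Form a bipartite graph $\Gamma$ on disjoint copies of $N(v)$ and $U$, with adjacency inherited from $G$. Then $e(\Gamma)=\sum_{u\in U}f(u,v)\ge4k|U|$.

Suppose that $e(\Gamma)>2k(d(v)+|U|)$. Then $\Gamma$ has a subgraph of minimum degree greater than $2k$. In it we can greedily choose a path that starts and ends in $N(v)$ and whose $2k-1$ vertices are distinct as vertices of $G$. Together with $v$, this path forms a $C_{2k}$, which is impossible.

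Thus $e(\Gamma)\le2kd(v)+e(\Gamma)/2$, that is, $e(\Gamma)\le4kd(v)$. Since $f(u,v)\le d(v)$ and $\sum_uf(u,v)=\sum_{w\in N(v)}d(w)$, we obtain
\[
 \sum_uf(u,v)^2\le d(v)^2+4kd(v)^2+4k\sum_{w\in N(v)}d(w).
\]
Summing over $v$ completes the proof.
\end{proof}

Applying this bound to induced subgraphs at every degree scale controls all lower moments.

\begin{lemma}\label{lem:moment}
If $0<p<4$, then every $C_{2k}$-free graph $G$ satisfies
\[
 E_p(G)\le\Bigl(2+\frac{(8k+1)p}{4-p}\Bigr)\sum_vd(v)^{p/2}.
\]
\end{lemma}

\begin{proof}
For $\tau>0$, let $G_\tau$ be the subgraph induced by the vertices of degree at most $\tau$ in $G$. Let $h(\tau)$ be the number of indices $i$ with $\lambda_i(G)^2>\tau$. By interlacing, deleting a vertex lowers this number by at most two. The graph $G_\tau$ has at most $E_4(G_\tau)/\tau^2$ eigenvalues whose square exceeds $\tau$. Hence Lemma~\ref{lem:fourth} gives
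\[
 h(\tau)\le2\bigl|\{v:d(v)>\tau\}\bigr|+\frac{8k+1}{\tau^2}\sum_{d(v)\le\tau}d(v)^2 .
\]
With $q=p/2<2$, we have $E_p(G)=\int_0^\infty q\tau^{q-1}h(\tau)\,d\tau$. A vertex of degree $d>0$ contributes at most
\[
 2\int_0^dq\tau^{q-1}\,d\tau+(8k+1)d^2\int_d^\infty q\tau^{q-3}\,d\tau
 =\Bigl(2+\frac{(8k+1)q}{2-q}\Bigr)d^q
\]
to this integral, and isolated vertices contribute nothing.
\end{proof}

Call $\gamma\in(0,1/2]$ \emph{admissible} if $\ex(m,C_{2k})=O(m^{1+\gamma})$. The number $1/2$ is admissible, and the infimum of the admissible numbers is $\beta_k$.

Let $d_1\ge\dots\ge d_n$ be the degrees of a $C_{2k}$-free graph. Take the $i$ vertices of largest degree, and split the others into sets of size at most $i$. This covers all edges meeting the first $i$ vertices by at most $n/i$ subgraphs of order at most $2i$. Thus $id_i\le2(n/i)\ex(2i,C_{2k})$. For admissible $\gamma$, we get
\begin{equation}\label{eq:degrees}
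 d_i=O(n\,i^{\gamma-1})\qquad(1\le i\le n).
\end{equation}

\begin{corollary}\label{cor:coarse}
Let $p_0>p_k$, and let $G$ be an $n$-vertex $C_{2k}$-free graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\|G\|_{p_0}=O(\sqrt n)$.
\item If $k\ge3$ and $W$ consists of $\lceil\log n\rceil$ vertices of largest degree, then $\|G-W\|_{p_0}=o(\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $k=2$, then $p_0>4$ and $\sum_v\binom{d(v)}2\le\binom n2$, so (i) follows from Lemma~\ref{lem:fourth}. If $k\ge3$, then $p_k\le3$, and by monotonicity of the norms we may assume that $p_0<4$. Choose an admissible $\gamma$ with $(1-\gamma)p_0/2>1$. By Lemma~\ref{lem:moment} and \eqref{eq:degrees}, deleting the $w$ vertices of largest degree leaves a graph whose $p_0$-energy is
\[
 O\Bigl(n^{p_0/2}\sum_{i>w}i^{-(1-\gamma)p_0/2}\Bigr).
\]
The series converges, so both statements follow.
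\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For $p<4$ and admissible $\gamma$, Lemma~\ref{lem:moment} and \eqref{eq:degrees} give
\[
 E_p(n,k)=O\bigl((n^{p/2}+n^{1+\gamma p/2})\log n\bigr).
\]
Letting $\gamma$ tend to $\beta_k$ proves the upper bound. For $p\ge4$, use $E_p(G)\le E_4(G)^{p/4}$. Here $E_4(G)=O(n^2\log n)$ by Lemma~\ref{lem:fourth} and \eqref{eq:degrees} with $\gamma=1/2$.

The star shows that the limit superior is at least $p/2$. For $p\ge2$, the power mean inequality gives $E_p(G)\ge n(2e(G)/n)^{p/2}$, which yields the lower bound $1+\beta_kp/2$.

For $p<2$, fix $\alpha\in(0,\beta_k)$. Erd\H{o}s and Simonovits~\cite{ES} proved that every large $n$-vertex graph with at least $n^{1+\alpha}$ edges has a subgraph $G'$ with $m\ge n^{\alpha(1-\alpha)/(1+\alpha)}$ vertices, at least $\frac25m^{1+\alpha}$ edges, and $\Delta(G')=O(\delta(G'))$. So there are $C_{2k}$-free graphs $G'$ of this kind with $m$ arbitrarily large. If $d$ is the average degree of $G'$, then $E_2(G')=md$, and $E_4(G')=O(md^2)$ by Lemma~\ref{lem:fourth}. H\"older's inequality gives $E_2\le E_p^\theta E_4^{1-\theta}$ with $\theta=2/(4-p)$. Hence $E_p(G')=\Omega(md^{p/2})=\Omega(m^{1+\alpha p/2})$, and we let $\alpha$ tend to $\beta_k$.

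Finally, $E_p(H_{n,k})=O(n^{p/2}+n)$ by \eqref{eq:energy}, while $1+\beta_kp/2>\max\{p/2,1\}$ for $p<p_k$.
\end{proof}

\subsection{Near-extremal graphs}

From now on $p_0>p_k$ is fixed; for Theorem~\ref{thm:spread} we take $p_0=7/2$. We first reduce the large eigenvalues to those of a matrix with few rows and sparse columns.

\begin{lemma}\label{lem:localize}
Let $k\ge3$, and let $G$ and $W$ be as in Corollary~\ref{cor:coarse}. There are sets $Q_v\subseteq N(v)\cap W$ of size at most $a$, one for each $v\notin W$, with the following property. If $M$ is the matrix whose columns are the indicator vectors of these sets in $W$, then
\[
 A(G)=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}+Z,\qquad \|Z\|_{p_0}=o(\sqrt n).
\]
\end{lemma}

\begin{proof}
Let $Q_v=N(v)\cap W$ if this set has size at most $a$, and let $Q_v=\varnothing$ otherwise. Since $G$ contains no $K_{k,k}$, the second case occurs for at most $(k-1)\binom{|W|}{k}$ vertices. Thus $Z$ is the adjacency matrix of $G-W$ together with $O((\log n)^{k+1})$ further edges. These further edges form a graph whose Schatten $2$-norm is $o(\sqrt n)$. The claim follows from Corollary~\ref{cor:coarse}(ii).
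\end{proof}

For $k\ge3$, the next proof ends by bounding the largest multiplicity of a set $Q_v$. This step adapts the argument of Han and Chen~\cite[Section~3.2]{HC}.

\begin{lemma}\label{lem:stability}
Let $G=G_n$ be a sequence of $n$-vertex $C_{2k}$-free graphs satisfying one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|G\|_p\ge\|H_{n,k}\|_p$ for some $p=p(n)\in[p_0,\infty]$, where $p<\infty$ if $k=2$.
\item $k\ge3$ and $\spr(G)\ge\spr(S_0)$.
\end{enumerate}
Then some $a$ vertices of $G$ have $n-o(n)$ common neighbors.
\end{lemma}

\begin{proof}
Suppose first that $k\ge3$, and apply Lemma~\ref{lem:localize}. Under (a),
\[
 2^{1/p}(\mu-O(1))\le\|G\|_p\le2^{1/p}\|M\|_p+\|Z\|_p\le2^{1/p}\bigl(\|M\|_{p_0}+o(\mu)\bigr).
\]
Since $\|M\|_2^2=\sum_v|Q_v|\le\mu^2$, we also have $\|M\|_{p_0}^{p_0}\le\sigma_1(M)^{p_0-2}\mu^2$. Hence $\sigma_1(M)\ge(1-o(1))\mu$. Under (b), the same bound follows from $2\mu-O(1)\le\spr(G)\le2\sigma_1(M)+o(\mu)$.

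Let $m$ be the largest number of vertices $v$ for which $Q_v$ is one and the same $a$-element set. We have $|Q_u\cap Q_v|\le a-1$ unless $Q_u=Q_v$ and this set has size $a$. There are at most $nm$ ordered pairs $(u,v)$ of the latter kind. Therefore
\[
 (1-o(1))a^2n^2\le\sigma_1(M)^4\le\|M^TM\|_2^2=\sum_{u,v}|Q_u\cap Q_v|^2\le(a-1)^2n^2+(2a-1)nm .
\]
This gives $m\ge n-o(n)$, as required.

Now let $k=2$, so that $p\ge p_0>4$. Write $A=A(G)$ and $\sigma_i=\sigma_i(A)$. The off-diagonal entries of $A^2$ are $0$ or $1$, and $e(G)=O(n^{3/2})$. Hence
\begin{equation}\label{eq:C4}
 E_4(G)=2\sum_vd(v)^2-2e(G)\le(2+o(1))n^2 .
\end{equation}
Put $x=\lambda_1(H_{n,2})$ and $y=-\lambda_n(H_{n,2})$. Both are $\sqrt n+O(1)$, and $x\ge y$. By~\cite{NikC4,ZW}, we have $\sigma_1\le x$. From
\[
 2y^p\le x^p+y^p\le E_p(G)\le\sigma_1^{p-4}E_4(G)
\]
we get $(\sigma_1/y)^{p-4}\ge1-o(1)$, and so $\sigma_1=(1+o(1))\sqrt n$. Consequently,
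\[
 y^p\le\sum_{i\ge2}\sigma_i^p\le\sigma_2^{p-4}\sum_{i\ge2}\sigma_i^4\le(1+o(1))\sigma_2^{p-4}n^2 ,
\]
which gives $\sigma_2=(1+o(1))\sqrt n$ as well. By \eqref{eq:C4}, it follows that $\sum_{i\ge3}\sigma_i^4=o(n^2)$ and $\sum_vd(v)^2=(1+o(1))n^2$.

Let $P$ be the orthogonal projection onto the span of two orthonormal eigenvectors belonging to $\sigma_1$ and $\sigma_2$. Then $\|A^2-nP\|_2=o(n)$. Comparing diagonals gives $\sum_vP_{vv}^2=1+o(1)$. Since $\sum_vP_{vv}=2$, some vertex $v$ has $P_{vv}\ge1/2-o(1)$. The off-diagonal part of row $v$ of $A^2$ has Euclidean norm at most $\sqrt n$, so
\[
 P_{vv}-P_{vv}^2=\sum_{u\ne v}P_{uv}^2=o(1).
\]
Thus $P_{vv}=1-o(1)$, and $d(v)=nP_{vv}+o(n)=n-o(n)$.
\end{proof}

\section{Removing exceptional vertices and proving the main theorems}\label{sec:exact}

Let $G=G_n$ be as in Lemma~\ref{lem:stability}, and let $X$ be the set of $a$ vertices that it provides. Let $B$ be their common neighborhood, and put
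\[
 J:=G[X],\qquad R:=V(G)\setminus(X\cup B),\qquad r:=|R|=o(n).
\]
The following observation appears, for $k\ge3$, in~\cite{CDT} and in~\cite[Lemma~4.1]{HC}.

\begin{lemma}\label{lem:local}
For large $n$, every vertex outside $X$ has at most one neighbor in $B$. If $k\ge3$, then $G[B]$ has at most one edge.
\end{lemma}

\begin{proof}
Suppose that $w\notin X$ has two neighbors in $B$. Join them by a path of length $2a$ that alternates between $B\setminus\{w\}$ and $X$. With $w$, this path forms a $C_{2k}$. If $a\ge2$ and $G[B]$ has two disjoint edges, arrange $X$ cyclically and fill its $a$ gaps with these two edges and $a-2$ further vertices of $B$. This also gives a $C_{2k}$.
\end{proof}

Let $G^\circ$ be obtained from $G$ by deleting the edges of $G-X$ that meet $R$ and adding all missing edges between $X$ and $R$. By Lemma~\ref{lem:local},
\[
 G^\circ\cong J\vee(jK_2\cup I_{b-2j})
\]
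for some $j$, where $j\le1$ if $k\ge3$. If $r=0$, then $G^\circ=G$.

Let $T$ be the union of the vertex sets of the components of $G-X$ that meet $R$. Lemma~\ref{lem:local} gives $|T|\le3r$. The matrices $Y=A(G-X)$ and $Y^\circ=A(G^\circ-X)$ are both block diagonal with respect to $T$ and its complement, and their blocks outside $T$ are equal.

\begin{lemma}\label{lem:middle}
Both $\lambda_1(G)$ and $-\lambda_n(G)$ are $(1+o(1))\mu$, and $\|Y\|_\infty=o(\mu)$. Moreover, if $y^*=(1+o(1))\mu$, then there is $\varepsilon_n\to0$ such that, for all finite $p\ge p_0$,
\[
 \sum_{i=2}^{n-1}|\lambda_i(G)|^p\le\varepsilon_n(r+1)(y^*)^{p-2}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the complete bipartite graph between $X$ and $V(G)\setminus X$, and put $D=A(G)-A(K)$ and $\rho=\|D\|_{p_0}$. The nonzero entries of $D$ come from four graphs:
\begin{itemize}
\item $J$, whose $p_0$-norm is $O(1)$;
\item the missing edges between $X$ and $R$, whose $2$-norm is at most $\sqrt{2ar}$;
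\item $G[T]$, whose $p_0$-norm is $O(\sqrt r)$ by Corollary~\ref{cor:coarse}(i);
\item a matching, whose $p_0$-norm is $O(1)$ if $k\ge3$ and at most $n^{1/p_0}$ if $k=2$.
\end{itemize}
Recall that $r=o(n)$, that $p_0>2$, and that $p_0>4$ when $k=2$. It follows that
\[
 \rho=o(\mu),\qquad \rho^{p_0}=o\bigl((r+1)\mu^{p_0-2}\bigr).
\]
As $Y$ is a principal submatrix of $D$, we have $\|Y\|_\infty\le\rho$.

The nonzero eigenvalues of $K$ are $\pm\mu$. By Weyl's inequalities, $\lambda_1(G)$ and $-\lambda_n(G)$ are $\mu+O(\rho)$, all other eigenvalues have modulus at most $\rho$, and $\sigma_{i+2}(A(G))\le\sigma_i(D)$ for all $i$. The sum in the statement is therefore at most $\|D\|_p^p\le\rho^p\le\rho^{p_0}(y^*)^{p-p_0}$ for large $n$. We may take $\varepsilon_n=\rho^{p_0}/\bigl((r+1)(y^*)^{p_0-2}\bigr)$.
\end{proof}

The next lemma measures the cost of the exceptional vertices. Its proof does not use positivity of an eigenvector, so it applies at both ends of the spectrum.

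\begin{lemma}\label{lem:loss}
For large $n$,
\[
 \lambda_1(G)\le\lambda_1(G^\circ)-\frac{r}{3\mu},\qquad
 -\lambda_n(G)\le-\lambda_n(G^\circ)-\frac{r}{3\mu}.
\]
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Let $\lambda\in\{\lambda_1(G),\lambda_n(G)\}$. By Lemma~\ref{lem:middle} and $\|Y^\circ\|_\infty\le1$, the matrices
\[
 L:=\lambda(\lambda I-Y)^{-1},\qquad L^\circ:=\lambda(\lambda I-Y^\circ)^{-1}
\]
exist and differ from $I$ by $o(1)$ in operator norm.

Take an eigenvector of $G$ for $\lambda$, and let $u$ be its restriction to $X$. For $v\notin X$, put $z_v=\sum_{w\in N(v)\cap X}u_w$. The restriction of the eigenvector to $V(G)\setminus X$ is $Lz/\lambda$. Hence $u\ne0$, and we normalize so that $u^Tu=1$. The eigenvalue equations on $X$ then give
\begin{equation}\label{eq:schur}
 \lambda^2=\lambda\,u^TA(J)u+z^TLz .
\end{equation}

Let $\alpha=\one^Tu$, and let $z^\circ=\alpha\one$, a vector indexed by $V(G)\setminus X$. Then $z_v=\alpha$ for $v\in B$. By Cauchy--Schwarz, $\alpha^2\le a$, and $z_v^2\le a-1$ for $v\in R$. Now \eqref{eq:schur} shows that
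\[
 (1-o(1))ab\le O(\mu)+(1+o(1))(b\alpha^2+ar),
\]
so $\alpha^2=a-o(1)$.

Outside $T$, the vectors $z$ and $z^\circ$ agree, and so do the blocks of $L$ and $L^\circ$. On $T$, both vectors have squared norm at most $3ar$. Therefore
\begin{equation}\label{eq:gain}
 (z^\circ)^TL^\circ z^\circ-z^TLz=\sum_{v\in R}(\alpha^2-z_v^2)+o(r)\ge(1-o(1))r .
\end{equation}

Consider the vector $\xi$ that equals $u$ on $X$ and $L^\circ z^\circ/\lambda$ elsewhere. It satisfies $\xi^T\xi=1+(1+o(1))b\alpha^2/\lambda^2=2+o(1)$. Expanding in blocks and using \eqref{eq:schur} and \eqref{eq:gain}, we find
\[
 \lambda\,\xi^T\bigl(A(G^\circ)-\lambda I\bigr)\xi
 =\lambda\,u^TA(J)u-\lambda^2+(z^\circ)^TL^\circ z^\circ\ge(1-o(1))r .
\]
So the Rayleigh quotient of $\xi$ in $G^\circ$ has the sign of $\lambda$, and its modulus is at least $|\lambda|+(1-o(1))r/(2\mu)$. This proves both inequalities.
\end{proof}

\begin{lemma}\label{lem:compare}
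There is a constant $c>0$ such that the following holds for large $n$. If $r\ge1$ or $J$ is not complete, then for some $i$ with $S_i\subseteq H_{n,k}$,
\[
 \lambda_1(G)<x_i,\qquad \spr(G)\le x_i+y_i-\frac{c(r+1)}{\mu}.
\]
\end{lemma}

\begin{proof}
If $J$ is complete, then $r\ge1$ and $G^\circ\cong S_j\subseteq H_{n,k}$. Lemma~\ref{lem:loss} gives the claim with $i=j$ and any $c\le1/3$.

If $J$ is not complete, then $k\ge3$ and $j\le1$. Apply Lemma~\ref{lem:expansion} to $G^\circ$ and to $S_0$. As there are only finitely many choices for $J$, we get $\lambda_1(G^\circ)<x_0$ and $\spr(G^\circ)\le x_0+y_0-c'/\mu$ for a constant $c'>0$. Lemma~\ref{lem:loss} now gives the claim with $i=0$ and $c=\min\{c',1/3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails. Then, for infinitely many $n$, there are an exponent $p=p(n)\in[p_0,\infty]$ and an $n$-vertex $C_{2k}$-free graph $G\not\cong H_{n,k}$ with $\|G\|_p\ge\|H_{n,k}\|_p$. If $k=2$, then $p<\infty$ by~\cite{NikC4,ZW}. Thus Lemma~\ref{lem:stability} applies, and we use the notation of this section.

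If $r=0$ and $J$ is complete, then $G\cong S_j$ is a proper subgraph of $H_{n,k}$. This contradicts Proposition~\ref{prop:candidate}(i). Otherwise, take $i$ and $c$ from Lemma~\ref{lem:compare}. Since $\lambda_1(G)<x_i\le\lambda_1(H_{n,k})$, the exponent $p$ is finite.

Put $x=\lambda_1(G)$, $y=-\lambda_n(G)$ and $\eta=c(r+1)/\mu$. Then $x\ge y$ and $0<\eta<y_i$. By \eqref{eq:major} and Lemma~\ref{lem:compare},
\[
 x^p+y^p\le x_i^p+(y_i-\eta)^p\le x_i^p+y_i^p-\eta y_i^{p-1}.
\]
Lemma~\ref{lem:middle}, with $y^*=y_i$, bounds the contribution of the other eigenvalues. Hence
\[
 E_p(G)\le x_i^p+y_i^p-\Bigl(\frac{cy_i}{\mu}-\varepsilon_n\Bigr)(r+1)y_i^{p-2}.
\]
The bracket tends to $c>0$, independently of $p$. For large $n$, we conclude that
\[
 E_p(G)<x_i^p+y_i^p\le E_p(S_i)\le E_p(H_{n,k}),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $G=G_n$ be a sequence of $C_{2k}$-free graphs of maximum spread. The graphs $S_0$ and $S_1$ are $C_{2k}$-free, so $\spr(G)\ge\max\{\spr(S_0),\spr(S_1)\}$. Thus Lemma~\ref{lem:stability} applies. By Lemma~\ref{lem:compare}, for large $n$ we have $r=0$ and $J$ is complete. Hence $G$ is isomorphic to $S_0$ or $S_1$, and Proposition~\ref{prop:candidate}(ii) decides between them.
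\end{proof}

\section{Concluding remarks}

We have found the $C_{2k}$-free graph of maximum Schatten $p$-norm for all $p>p_k$ and large $n$. For $p<p_k$, we have determined the upper exponent of the maximum in terms of $\beta_k$, but not the extremal graphs.

The value $p=p_k$ is not covered, and for $k=2$ the conclusion of Theorem~\ref{thm:main} fails there. Indeed, by the identity in \eqref{eq:C4}, the polarity graph of~\cite{ERS} on $n=q^2+q+1$ vertices has $4$-energy $2(n-1)(n-2)+q(q+1)^2$, whereas $E_4(H_{n,2})=2n^2+O(n)$.

\medskip
\noindent\textbf{Question 1.} Let $k\ge3$ and $p=2k/(k-1)$. Does $H_{n,k}$ have the largest Schatten $p$-norm among $n$-vertex $C_{2k}$-free graphs for all large $n$?

\medskip
By Theorem~\ref{thm:main}, a negative answer would force $\beta_k=1/k$.

Lemma~\ref{lem:localize} also gives asymptotic information on the other eigenvalues. For fixed $k\ge3$ and $j\ge1$, it shows that every $n$-vertex $C_{2k}$-free graph satisfies
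\[
 \lambda_j(G)\le\sigma_j(M)+o(\sqrt n)\le(1+o(1))\sqrt{(k-1)n/j}.
\]
This bound is attained asymptotically by $j$ disjoint copies of $K_{a,\lfloor n/j\rfloor-a}$ together with isolated vertices.

\medskip
\noindent\textbf{Question 2.} For fixed $j\ge2$ and large $n$, which $C_{2k}$-free graphs maximize $\lambda_j$?

\end{document}
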